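# Kazhdan groups with trivial amenable radical that are not C\*-simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that C\*-simplicity and triviality of the amenable radical are not equivalent for groups with Kazhdan's property (T). More precisely, every non-elementary hyperbolic group has a quotient that is not C\*-simple and admits a faithful extreme boundary action on the Cantor set. The resulting Kazhdan groups have a simple normal subgroup that lies in every non-trivial subnormal subgroup. The proof localises the cocycle of a wreath-like product in the sense of Chifan–Ioana–Osin–Sun. This allows us to replace the direct sum at the base of that product by a group of automorphisms of a completed right-angled building.

*Keywords:* C\*-simplicity, property (T), extreme boundary, confined subgroup, wreath-like product, graph product.

## 1 Introduction

A discrete group is C\*-simple if its reduced C\*-algebra is simple. The subject began with Powers' theorem on free groups [Pow75]. A C\*-simple group has trivial amenable radical, and for a long time it was unknown whether the converse holds (see [dlH07]). Boundary theory clarified both conditions. Kalantar–Kennedy [KK17] characterised C\*-simplicity by the existence of a topologically free boundary, and Kennedy [Ken20] by the absence of confined amenable subgroups. Breuillard–Kalantar–Kennedy–Ozawa [BKKO17] proved that the amenable radical is trivial if and only if the reduced C\*-algebra has a unique trace. Le Boudec [LB17] then showed that the two conditions differ.

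It remains a basic problem to determine the classes of groups in which they agree. They do so for linear groups [BKKO17] and, by recent work of Barnett–Gondek–Kalantar [BGK26], for finitely generated groups with rapid decay. Le Boudec's counterexamples, like the later ones in [IO17, BIO20], act on trees without a fixed point, so none of them has property (T). To the best of our knowledge, the case of Kazhdan groups has not been decided. We settle it by means of the following result. An extreme boundary is a compact space with more than two points in which every proper closed set can be moved into every non-empty open set.

**Theorem A** (See Theorem 5.2). *Every non-elementary hyperbolic group has a quotient $G$ that is not C\*-simple and admits a faithful extreme boundary action on the Cantor set. This action is not topologically free, and the amenable radical of $G$ is trivial.*

Since property (T) passes to quotients, we obtain the following consequence.

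**Corollary B** (See Corollary 5.3). *There is a group $G$ with property (T) whose reduced C\*-algebra has a unique trace and is not simple. It can be chosen so that all non-trivial subnormal subgroups of $G$ contain one and the same infinite simple normal subgroup, and none of them is C\*-simple.*

Let us relate these statements to previous work. Chifan–Ioana–Osin–Sun [CIOS23a, CIOS23b] constructed Kazhdan groups, called wreath-like products, containing a normal direct sum of copies of a prescribed finitely generated group. We observe in Remark 5.5 that the first sentence of Corollary B already follows by inserting one of Le Boudec's groups into their theorem. In such an example, the failure of C\*-simplicity is inherited from infinitely many commuting subnormal subgroups, and the group has no faithful extreme boundary. Theorem A shows that property (T) is compatible with the dynamics of Le Boudec's examples themselves.

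To prove it, we need to make the summands of a wreath-like product commute less. For a graph $I$ and a group $A$, let $A^{[I]}$ be the set of functions $I\to A$ whose support is a clique, possibly infinite. A *clique homomorphism* is a map from $A^{[I]}$ to a group whose restriction to $A^Q$ is a homomorphism for every clique $Q$. A graph is *irreducible* if it has at least two vertices and its complement is connected.

**Theorem C** (See Theorem 3.2). *Let $G_0$ be a non-elementary hyperbolic group and $A$ a finite group. There are a quotient $\Gamma$ of $G_0$, an irreducible graph $I$ with a vertex-transitive $\Gamma$-action, and a vertex $o$ with the following property. For every group $L$ with a $\Gamma$-action and every equivariant clique homomorphism $\iota:A^{[I]}\to L$, the quotient map lifts to a homomorphism $G_0\to L\rtimes\Gamma$ whose image contains $\iota(A^{\{o\}})$.*

Wreath-like products correspond to the complete graph, so the point of Theorem C is irreducibility. We apply it with $A=\mathrm{Sym}(3)$ and a group $L$ modelled on Le Boudec's groups of tree automorphisms with almost prescribed local action. The tree is replaced by a right-angled building, completed so that infinitely many commuting moves can be made at once. The finiteness condition on singularities is replaced by a boundedness condition. For ordinary right-angled buildings, wings and their fixators were studied by Caprace [Cap14], and prescribed local actions by De Medts–Silva–Struyve [DSS18]. Our treatment of the completion is self-contained.

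We do not claim that our Kazhdan groups are themselves simple. Whether every infinite simple Kazhdan group is C\*-simple is left open.

### Organisation of the article

Section 2 collects background on extreme boundaries, hyperbolic groups and wreath-like products. In Section 3 we prove Theorem C. Section 4 constructs the completed building and the group $L$. In Section 5 we construct the boundary and deduce Theorem A and Corollary B.

## 2 Preliminaries

### 2.1 Extreme boundaries and C\*-simplicity

An action of $G$ on a compact Hausdorff space $X$ with more than two points is an *extreme boundary action* if for every proper closed set $C$ and every non-empty open set $U$ there is $g\in G$ with $gC\subseteq U$. Then $X$ has no isolated points. The action is minimal and strongly proximal [Gla74], so every amenable normal subgroup acts trivially [Fur03].

We detect the failure of C\*-simplicity by an argument of Haagerup–Olesen [HO17], also used in [LB17].

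**Lemma 2.1.** *Let $H\le G$ be amenable and let $s,t\in G\setminus\{e\}$ commute. If every conjugate of $H$ contains $s$ or $t$, then $G$ is not C\*-simple.*

*Proof.* Since $H$ is amenable, the representation on $\ell^2(G/H)$ extends to $\mathrm C^*_{\mathrm{red}}(G)$. The element $(1-s)(1-t)=(1-t)(1-s)$ annihilates every basis vector. It is non-zero, because its coefficient at $e$ is at least $1$. ∎

The next lemma is a version of Higman's double commutator argument (compare [LB21]). We include its proof for completeness.

**Lemma 2.2.** *Assume that $G$ has a faithful extreme boundary $X$ that is not topologically free. Then there is a non-abelian normal subgroup $M$ of $G$ contained in every non-trivial subgroup of $G$ normalised by $M$. In particular, $M$ is simple and lies in every non-trivial subnormal subgroup.*

*Proof.* For an open set $U\ne\emptyset$, let $G_U$ be the pointwise fixator of $X\setminus U$. Some non-trivial element is supported in a proper closed set, so $G_U\neq\{e\}$. A non-trivial element of $G_U$ moves some non-empty open set $V\subseteq U$ off itself, and then commutes with no non-trivial element of $G_V$. Hence the derived groups $G_U'$, and then also the groups $G_U''$, are non-trivial.

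Let $N\le G$ contain an element $n$ with $nV\cap V=\emptyset$, and let $K\le G_V$ normalise $N$. The identity $[[a,n],b]=[a,b]$ for $a,b\in K$ shows that

$$K'\le N. \tag{2.1}$$

Let $M$ be generated by the groups $G_U'$ for non-dense $U$. Every such $U$ can be moved into $V$, so (2.1) shows that $M$ lies in every non-trivial normal subgroup of $G$. Consequently, $M$ is also generated by the groups $G_U''$ for non-dense $U$.

Choose $m\in M$ and a non-empty open set $O$ with $mO\cap O=\emptyset$. If $V\neq\emptyset$ is open and $g(X\setminus V)\subseteq O$, then $g^{-1}mg$ maps $X\setminus V$ into $V$. Apply this to two disjoint non-empty open subsets of $X\setminus\overline U$ and of $V$. We find that $M$ moves every non-dense open set $U$ into $V$.

If $N\ne\{e\}$ is normalised by $M$, then (2.1) gives $G_V''\le N$ for some $V$. Conjugating by $M$, we obtain $M\le N$. ∎

### 2.2 Hyperbolic groups and wreath-like products

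Let $\Gamma$ be a non-elementary hyperbolic group with a word metric $d$ and compactification $\overline\Gamma=\Gamma\cup\partial\Gamma$. We use the following standard facts [GH90].

- **(H1)** There is $\delta\ge1$ such that any two geodesics issuing from $e$ with endpoints at distance at most $1$ are within $\delta$ of each other at all times. Here a geodesic is kept constant after reaching its endpoint.
- **(H2)** Put $B(c,R)=\{x\in\Gamma\mid (x|c)_e\ge |c|-R\}$, where $(\cdot|\cdot)_e$ is the Gromov product. If a geodesic from $e$ to $x$ passes within $R$ of $c$, then $x\in B(c,R)$. Given $R$ and a neighbourhood $V\subseteq\overline\Gamma$ of a boundary point, there is $c$ with $B(c,R)\subseteq V$.
- **(H3)** The boundary is infinite. If a closed set $V\subseteq\overline\Gamma$ misses a boundary point, then $gV\cap V=\emptyset$ for some $g\in\Gamma$. Indeed, one can take a high power of a loxodromic element with both fixed points outside $V$.

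A group $W$ is a *regular wreath-like product* of $A$ and $\Gamma$ if there is an extension

$$1\to\bigoplus_{i\in\Gamma}A_i\to W\to\Gamma\to1$$

with $A_i\cong A$ and $wA_iw^{-1}=A_{\bar wi}$. Throughout, a bar over a group element denotes its image in $\Gamma$.

**Theorem 2.3** (Chifan–Ioana–Osin–Sun [CIOS23a, CIOS23b]). *Let $G_0$ be a non-elementary hyperbolic group and $A$ a finitely generated group. Then some quotient of $G_0$ is a regular wreath-like product of $A$ and a non-elementary hyperbolic group.*

## 3 Localising the cocycle of a wreath-like product

A wreath-like product maps to the unrestricted wreath product $A^\Gamma\rtimes\Gamma$ by the Kaloujnine–Krasner construction. In this section we carry out that construction with a geodesic section. The functions attached to the generators then have supports small enough to be cliques of an irreducible graph. For $f\in A^\Gamma$ we write $({}^\gamma f)(i)=f(\gamma^{-1}i)$.

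**Proposition 3.1.** *Let $W$ be a finitely generated regular wreath-like product of $A$ and a non-elementary hyperbolic group $\Gamma$, and let $E\subseteq W$ be finite. There are an irreducible graph $I$ with vertex set $\Gamma$, invariant under left translation, a clique $C$, a vertex $o$ and a map $f:W\to A^\Gamma$ such that*

1. *$f_{ww'}=f_w\cdot{}^{\bar w}f_{w'}$ for all $w,w'\in W$,*
2. *$f$ restricts to an isomorphism from $A_e$ onto $A^{\{o\}}$, and*
3. *$f_w$ is supported in $C$ for every $w\in E$.*

*Proof.* Write $N=\bigoplus_i A_i$. Let $S\supseteq E$ be a finite symmetric generating set of $W$, and give $\Gamma$ the word metric associated with its image. For each $x\in\Gamma$, choose a word in $S$ of length $|x|$ representing $x$, and let $\sigma(x)\in W$ be its value. Put

$$n(x,w)=\sigma(x)\,w\,\sigma(x\bar w)^{-1}\in N.$$

Then $n(x,ww')=n(x,w)\,n(x\bar w,w')$.

We claim that there is $R\ge 0$ such that, for all $x\in\Gamma$ and $s\in S$, the support of $n(x,s)$ lies within $R$ of the chosen geodesic from $e$ to $x$. Put $m=|x|+1$. For $0\le k\le m$, let $p_k,q_k\in W$ be the values of the prefixes of length $k$ of the words chosen for $x$ and $x\bar s$. We use the whole word if it is shorter than $k$. By (H1), there are $u_k\in W$ of length at most $\delta$ with $\bar p_k\bar u_k=\bar q_k$, and we may take $u_0=e$ and $u_m=s$.

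The elements $n_k=p_ku_kq_k^{-1}\in N$ satisfy $n_0=e$, $n_m=n(x,s)$ and

$$n_{k+1}n_k^{-1}=p_kz_kp_k^{-1},\qquad z_k=(p_k^{-1}p_{k+1})\,u_{k+1}\,(q_{k+1}^{-1}q_k)\,u_k^{-1}.$$

Each $z_k$ is an element of $N$ of length at most $2\delta+2$. There are finitely many such elements, so their supports lie in a common ball of some radius $R$ about $e$. The support of $p_kz_kp_k^{-1}$ then lies within $R$ of $\bar p_k$, which proves the claim.

Next, fix $\xi\in\partial\Gamma$. Since $\partial\Gamma$ is infinite, $\xi$ has a closed neighbourhood $V$ in $\overline\Gamma$ such that $V'=V\cup\bigcup_{s\in S}\bar sV$ misses a boundary point. By (H2), we can choose $c\in\Gamma$ with $B:=B(c,R)\subseteq V$. Identify $A_c$ with $A$, let $\mathrm{pr}_c:N\to A$ be the coordinate projection, and define

$$f_w(i)=\mathrm{pr}_c\big(n(i^{-1},w)\big),\qquad o=c^{-1},\qquad C=B^{-1}.$$

Statement 1 follows from the cocycle identity for $n$. For $a\in A_e$ we have $n(i^{-1},a)=\sigma(i^{-1})a\sigma(i^{-1})^{-1}\in A_{i^{-1}}$, which gives statement 2. If $s\in S$ and $f_s(i)\neq e$, then the claim and (H2) show that $i^{-1}\in B$. This is statement 3.

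Declare distinct $i,j\in\Gamma$ adjacent if $iB\cap jB\ne\emptyset$. This graph is invariant under left translation. The set $C$ is a clique, since $e\in iB$ for all $i\in C$.

By (H3), there is $g\in\Gamma$ with $gV'\cap V'=\emptyset$. Since $B$ is non-empty, $g$ is distinct from, and not adjacent to, each of the vertices $e$ and $\bar s$ for $s\in S$. So $e$ and $\bar s$ lie in the same component of the complement graph. By invariance, the complement graph is connected. ∎

The relations of a finitely presented cover of $W$ can now be checked inside a single clique.

**Theorem 3.2.** *Let $G_0$ be a non-elementary hyperbolic group and $A$ a finite group. There are a quotient $\Gamma$ of $G_0$, an irreducible graph $I$ with a vertex-transitive $\Gamma$-action, and a vertex $o$ with the following property. For every group $L$ with a $\Gamma$-action and every equivariant clique homomorphism $\iota:A^{[I]}\to L$, the quotient map lifts to a homomorphism $\theta:G_0\to L\rtimes\Gamma$ whose image contains $\iota(A^{\{o\}})$.*

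*Proof.* Let $q:G_0\to W$ be a surjection onto a wreath-like product of $A$ and $\Gamma$, as in Theorem 2.3. Since $G_0$ is finitely presented, a sufficiently large ball $T\subseteq G_0$ has two properties: $A_e\subseteq q(T)$, and $G_0$ is presented by the generators $T$ and the relations $tt'=t''$ that hold among them.

Apply Proposition 3.1 with $E=q(T)$, and abbreviate $f_{q(t)}$ to $f_t$. For $t\in T$, put

$$\theta(t)=(\iota(f_t),\bar t).$$

Suppose that $tt'=t''$ with $t,t',t''\in T$. Both $f_t$ and $f_{t''}$ lie in $A^C$, hence so does ${}^{\bar t}f_{t'}=f_t^{-1}f_{t''}$. Therefore

$$\theta(t)\theta(t')=\big(\iota(f_t)\,\iota({}^{\bar t}f_{t'}),\ \bar t\,\bar t'\big)=\theta(t'').$$

So $\theta$ extends to a homomorphism. Its image contains $\iota(A^{\{o\}})$ by Proposition 3.1(2). ∎

## 4 A completed right-angled building

In this section, $I$ is an arbitrary simplicial graph. We construct a group $L$ acting on a set $P$ with a locally finite point stabiliser, together with a clique homomorphism $\mathrm{Sym}(3)^{[I]}\to L$. We write $\mathbb F=\mathbb Z/3\mathbb Z$, and denote by $\mathrm{st}(i)$ the set consisting of $i$ and its neighbours.

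### 4.1 Chambers and wings

For finite $J\subseteq I$, consider the graph product

$$P_J=\langle\, a_i\ (i\in J)\mid a_i^3=1,\ a_ia_j=a_ja_i\text{ for adjacent }i,j\,\rangle.$$

These groups form an inverse system under the maps that kill generators. We write $x_J$ for the components of an element $x$ of the inverse limit.

A *step* is a function $v:I\to\mathbb F$ whose support is a clique. We identify it with the element $\big(\prod_{i\in J}a_i^{v(i)}\big)_J$ of the inverse limit. This identification is injective. For steps supported in a common clique, it turns addition into multiplication.

Let $P$ be the group generated by all steps. We equip it with the corresponding word metric, and denote its ball of radius $n$ about $1$ by $P_{\le n}$. Let $Z_i\le P$ be generated by the steps supported in $\mathrm{st}(i)$, and put $Z_{i,J}=\langle a_j\mid j\in J\cap\mathrm{st}(i)\rangle\le P_J$.

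**Lemma 4.1.** *Let $x\in P$.*

1. *If $x\in Z_i$, then $x_J\in Z_{i,J}$ for all $J$. Otherwise, $x_J\notin Z_{i,J}$ for all sufficiently large $J$.*
2. *If $u$ is a step and $x\in Z_i$ for every $i$ in the support of $u$, then $ux=xu$.*

*Proof.* Killing the generators outside $\mathrm{st}(i)$ gives compatible retractions $P_J\to Z_{i,J}$. Their limit $r$ sends a step to its restriction to $\mathrm{st}(i)$, so it retracts $P$ onto $Z_i$. Hence $x\in Z_i$ if and only if $r(x)=x$, that is, $x_J\in Z_{i,J}$ for all $J$. If this fails for $J$, it fails for every larger set. This proves 1.

For 2, note that $x_J$ commutes with $a_i$ for each $i\in J$ in the support of $u$. ∎

The level sets of the next function play the role of the three half-trees at a vertex of a trivalent tree.

**Lemma 4.2.** *For every $i\in I$ there is a unique function $\kappa_i:P\to\mathbb F$ with $\kappa_i(1)=0$ and*

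$$\kappa_i(xv)=\kappa_i(x)+v(i)\,\mathbb 1_{Z_i}(x) \tag{4.1}$$

*for all $x\in P$ and all steps $v$. If $u$ is a step supported in $\mathrm{st}(i)$, then*

$$\kappa_i(ux)=u(i)+\kappa_i(x). \tag{4.2}$$

*Proof.* Uniqueness is clear. Let $J\ni i$ be finite. Given a positive word in the generators of $P_J$, count modulo $3$ the occurrences of $a_i$ whose preceding prefix represents an element of $Z_{i,J}$.

This count is unchanged by inserting a cube $a_j^3$. It is also unchanged by interchanging consecutive letters $a_j,a_k$ for adjacent vertices $j,k$: if one of them is $a_i$, then the other lies in $Z_{i,J}$. These relations present $P_J$ as a monoid. We thus obtain a function $\kappa_{i,J}:P_J\to\mathbb F$, which satisfies

$$\kappa_{i,J}(x_Jv_J)=\kappa_{i,J}(x_J)+v(i)\,\mathbb 1_{Z_{i,J}}(x_J).$$

By Lemma 4.1(1) and induction on the length of $x$, the value $\kappa_{i,J}(x_J)$ is independent of $J$ for large $J$. Its eventual value $\kappa_i(x)$ satisfies (4.1).

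Finally, if $u$ is supported in $\mathrm{st}(i)$, then $u\in Z_i$. So both sides of (4.2), as functions of $x$, obey the recursion (4.1). They agree at $x=1$. ∎

### 4.2 Automorphisms with bounded singular set

**Definition 4.3.** A *signed automorphism* is a bijection $\alpha$ of $P$ for which there are signs $\varepsilon_i(\alpha,x)\in\{\pm1\}$, for $i\in I$ and $x\in P$, such that for every step $v$,

$$\alpha(xv)=\alpha(x)v',\qquad\text{where } v'(i)=\varepsilon_i(\alpha,x)v(i).$$

It is *$R$-bounded* if $\varepsilon_i(\alpha,x)=-1$ implies $xZ_i\cap P_{\le R}\ne\emptyset$. We denote by $L$ the set of signed automorphisms that are $R$-bounded for some $R\in\mathbb N$.

The signs are determined by $\alpha$. Signed automorphisms form a group of isometries of $P$, and they satisfy

$$\alpha(xZ_i)=\alpha(x)Z_i,\qquad \varepsilon_i(\alpha\beta,x)=\varepsilon_i(\alpha,\beta(x))\,\varepsilon_i(\beta,x). \tag{4.3}$$

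Since isometries preserve bounded sets, (4.3) shows that $L$ is a group. It also shows that the $R$-bounded elements fixing $1$ form a subgroup, since they preserve $P_{\le R}$. The group $\mathrm{Aut}(I)$ acts on $P$ by group automorphisms permuting the steps, and this action normalises $L$.

**Proposition 4.4.** *The stabiliser of $1\in P$ in $L$ is locally finite.*

*Proof.* We first show that $\varepsilon_i(\alpha,\cdot)$ is constant on each coset $xZ_i$. If $v$ is a step supported in $\mathrm{st}(i)$, then $va_i$ is a step. Hence

$$\alpha(xva_i)=\alpha(x)\,v'\,a_i^{\varepsilon_i(\alpha,x)}=\alpha(xv)\,a_i^{\varepsilon_i(\alpha,x)},$$

which gives $\varepsilon_i(\alpha,xv)=\varepsilon_i(\alpha,x)$.

Fix $R$, and let $K_n$ be the group of $R$-bounded elements fixing $P_{\le n}$ pointwise. By (4.3), recording the signs at the points of $P_{\le n}$ defines a homomorphism $K_n\to\{\pm1\}^{I\times P_{\le n}}$. Its kernel is $K_{n+1}$.

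An element of $K_{R+1}$ has trivial signs on $P_{\le R}$. By the first paragraph and $R$-boundedness, all its signs are trivial, so it is the identity. Thus $K_0$ is obtained from elementary abelian $2$-groups by finitely many extensions, and is locally finite. The stabiliser of $1$ is the increasing union of these groups as $R\to\infty$. ∎

Put $A=\mathrm{Sym}(\mathbb F)$. Every $\pi\in A$ has the form $t\mapsto\mathrm{sgn}(\pi)t+b$. For $f\in A^{[I]}$ and $x\in P$, define

$$\iota(f)(x)=ux,\qquad\text{where } u(i)=f(i)\big(\kappa_i(x)\big)-\kappa_i(x). \tag{4.4}$$

The function $u$ is a step, since its support lies in that of $f$.

**Proposition 4.5.** *Formula (4.4) defines an $\mathrm{Aut}(I)$-equivariant clique homomorphism $\iota:A^{[I]}\to L$. The group $L_i=\iota(A^{\{i\}})$ induces all permutations of the three sets $\kappa_i^{-1}(t)$. The transposition fixing $t$ acts as the identity on $\kappa_i^{-1}(t)$.*

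*Proof.* Let $Q$ be a clique and $f\in A^Q$. For $i\in Q$ we have $Q\subseteq\mathrm{st}(i)$, so (4.2) gives

$$\kappa_i(\iota(f)(x))=f(i)(\kappa_i(x)).$$

Together with (4.4), this shows that $\iota$ is an action of $A^Q$ on $P$. It also proves the statements about $L_i$. Equivariance follows from $\kappa_{\gamma i}(\gamma x)=\kappa_i(x)$ for $\gamma\in\mathrm{Aut}(I)$.

It remains to show that $\iota(f)\in L$. Let $v$ be a step, and let $u$ be as in (4.4). By (4.1), the step attached to $xv$ in (4.4) is $u+u'$, where

$$u'(i)=\big(\mathrm{sgn}\,f(i)-1\big)\,v(i)\,\mathbb 1_{Z_i}(x).$$

The support of $u'$ lies both in $Q$ and in the support of $v$. Moreover, $u'$ commutes with $x$ by Lemma 4.1(2). Therefore

$$\iota(f)(xv)=uu'xv=\iota(f)(x)\,(u'+v).$$

So $\iota(f)$ is a signed automorphism, with sign $\mathrm{sgn}\,f(i)$ at $(i,x)$ if $x\in Z_i$ and sign $+1$ otherwise. In particular, it is $0$-bounded. ∎

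We finish by showing that the partitions attached to non-adjacent vertices are nested.

**Lemma 4.6.** *Let $i,j\in I$ be distinct and non-adjacent, and let $\alpha\in L$. There are $t,t'\in\mathbb F$ such that $P=\kappa_i^{-1}(t)\cup\alpha(\kappa_j^{-1}(t'))$.*

*Proof.* Put $\kappa'=\kappa_j\circ\alpha^{-1}$ and $Z'=\alpha(1)Z_j$. By (4.1) and (4.3),

$$\kappa'(xv)=\kappa'(x)\pm v(j)\,\mathbb 1_{Z'}(x)$$

for every step $v$. The group $Z_i$ is generated by steps vanishing at $j$, so $\kappa'$ has a constant value $t'$ on $Z_i$. Likewise, $\kappa_i$ has a constant value $t$ on $Z'$.

Given $x\in P$, choose a path of steps from $x$ to $Z_i\cup Z'$ that stops on first reaching this set. Neither $\kappa_i$ nor $\kappa'$ changes along the path. So $\kappa'(x)=t'$ if the path ends in $Z_i$, and $\kappa_i(x)=t$ if it ends in $Z'$. ∎

## 5 From wings to extreme boundaries

We now combine the two constructions. The following proposition uses only the information about the image of $\theta$ that is provided by Theorem 3.2.

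**Proposition 5.1.** *Let $I$ be an irreducible graph with a vertex-transitive action of a group $\Gamma$. Let $\tilde G\le L\rtimes\Gamma$ be a countable subgroup that surjects onto $\Gamma$ and contains $L_o$ for some $o\in I$. Then $\tilde G$ has an extreme boundary action on a Cantor set $X$ whose image $G\le\mathrm{Homeo}(X)$ is not C\*-simple and does not act topologically freely.*

*Proof.* The group $\tilde G$ acts on $P$. For $g=(\alpha,\gamma)\in\tilde G$, the three sets

$$g(\kappa_o^{-1}(t))=\alpha(\kappa_{\gamma o}^{-1}(t)),\qquad t\in\mathbb F,$$

partition $P$. We call this partition, labelled by the vertex $\gamma o$, a *wall of type $\gamma o$*, and we call its members *wings*.

There are walls of every type. The group $gL_og^{-1}\le\tilde G\cap L$ preserves types and permutes the three wings above transitively. In particular, $\tilde G$ acts transitively on the set of all wings. Lemma 4.6 gives the following property.

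> **(∗)** If two walls have distinct, non-adjacent types, then two wings of the second lie in a single wing of the first.

*Step 1. For every wing $k$ and every $j\in I$, some wall of type $j$ has two wings contained in $k$.*

Let $k$ belong to a wall of type $i$. Assume first that $j$ is distinct from and not adjacent to $i$. By (∗), any wall of type $j$ has two wings in some wing $h$ of the first wall. A type-preserving element carrying $h$ to $k$ produces the required wall. For general $j$, we iterate this argument along a path of positive length from $i$ to $j$ in the complement graph.

Since $\tilde G$ is transitive on wings, Step 1 implies that

$$\text{for all wings } h,k \text{ there is } g\in\tilde G \text{ with } g(P\setminus h)\subseteq k. \tag{5.1}$$

*Step 2. Given finitely many walls, there is a wing contained in one wing of each of them.*

By induction, it suffices to take a wing $k$ and a wall $\mathbf w$, and to find a wing inside $k$ that lies in a wing of $\mathbf w$. Choose $j$ distinct from and not adjacent to the type of $\mathbf w$. Step 1 gives a wall $\mathbf w'$ of type $j$ with two wings in $k$. By (∗), two wings of $\mathbf w'$ lie in a single wing of $\mathbf w$. As $\mathbf w'$ has only three wings, one of them has both properties.

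*Step 3. Construction of the boundary.*

Let $\mathcal B$ be the countable Boolean algebra of subsets of $P$ generated by the wings. Let $X$ be a minimal non-empty closed $\tilde G$-invariant subset of its Stone space. For $b\in\mathcal B$, denote by $\hat b$ the corresponding clopen subset of $X$.

The three wings of a wall give a partition of $X$ whose members are permuted transitively. So $\hat k\ne\emptyset$ for every wing $k$, and $X$ has more than two points.

We claim that every non-empty open subset of $X$ contains $\hat k$ for some wing $k$. It suffices to treat a set of the form $\hat b$. By minimality, finitely many translates $g_m\hat b$ cover $X$. By Step 2, there is a wing $k$ that, for each $m$, is either contained in or disjoint from $g_mb$. Since $\hat k\neq\emptyset$, we have $k\subseteq g_mb$ for some $m$. The wing $g_m^{-1}k$ proves the claim.

Now let $C\subsetneq X$ be closed and let $U\subseteq X$ be non-empty and open. Choose wings with $\hat h\subseteq X\setminus C$ and $\hat k\subseteq U$. An element $g$ as in (5.1) satisfies $gC\subseteq U$. So $X$ is an extreme boundary. It is compact, metrisable, totally disconnected and without isolated points, hence a Cantor set.

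*Step 4. Failure of C\*-simplicity.*

Let $s\in L_o$ be the transposition acting as the identity on $h=\kappa_o^{-1}(0)$. It interchanges the other two wings of this wall, so it acts non-trivially on $X$. It fixes every member of $\mathcal B$ contained in $h$, so it fixes $\hat h$ pointwise. Thus the action of $G$ is not topologically free.

By (5.1), some conjugate $s'$ of $s$ in $\tilde G$ is supported in $h$. The elements $s,s'\in L$ have disjoint supports in $P$, and hence commute. Let $H$ be the stabiliser of $1\in P$ in the normal subgroup $\tilde G\cap L$. It is locally finite by Proposition 4.4. For every $g\in\tilde G$, one of $s,s'$ fixes the point $g(1)$, and therefore belongs to $gHg^{-1}$.

The images of $H$, $s$ and $s'$ in $G$ thus satisfy the hypotheses of Lemma 2.1. So $G$ is not C\*-simple. ∎

**Theorem 5.2.** *Every non-elementary hyperbolic group $G_0$ has a quotient $G$ that is not C\*-simple and admits a faithful extreme boundary action on the Cantor set. This action is not topologically free, and the amenable radical of $G$ is trivial.*

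*Proof.* Let $\Gamma$, $I$ and $o$ be given by Theorem 3.2 for $A=\mathrm{Sym}(\mathbb F)$. The clique homomorphism of Proposition 4.5 yields a homomorphism $\theta:G_0\to L\rtimes\Gamma$. Proposition 5.1 applies to $\tilde G=\theta(G_0)$ and provides $G$ and $X$. The amenable radical of $G$ acts trivially on $X$, so it is trivial. ∎

**Corollary 5.3.** *There is a group $G$ with property (T) whose reduced C\*-algebra has a unique trace and is not simple. All its non-trivial subnormal subgroups contain a common infinite simple normal subgroup of $G$, and none of them is C\*-simple.*

*Proof.* A cocompact lattice in $\mathrm{Sp}(2,1)$ is non-elementary hyperbolic and has property (T) [BHV08]. Let $G$ be its quotient from Theorem 5.2. Then $G$ has property (T), and its trace is unique by [BKKO17, Theorem 1.3].

Let $M$ be the simple normal subgroup from Lemma 2.2. It is infinite because the amenable radical of $G$ is trivial. Its centraliser is normal and does not contain $M$, so it is trivial.

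By [BKKO17, Theorem 1.4], a group is C\*-simple if and only if a given normal subgroup and its centraliser both are. Applied to $M\trianglelefteq G$, this shows that $M$ is not C\*-simple. Every non-trivial subnormal subgroup of $G$ contains $M$ as a normal subgroup, so the same result shows that it is not C\*-simple either. ∎

**Example 5.4.** For every $p_0<\infty$, Druţu–Mackay [DM19] provide non-elementary hyperbolic groups for which every affine isometric action on an $\mathrm L^p$-space with $1<p\le p_0$ has a fixed point. This property passes to quotients. So the group in Corollary 5.3 can be chosen to have it as well.

**Remark 5.5.** If one asks only for a Kazhdan group with trivial amenable radical that is not C\*-simple, there is a shorter argument. Let $\Lambda$ be a finitely generated group with trivial amenable radical that is not C\*-simple [LB17]. By Theorem 2.3, there is a Kazhdan group $W$ with a normal subgroup $N=\bigoplus_\Gamma\Lambda$.

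The amenable radical of $W$ meets $N$ trivially. So $W/\mathrm{Rad}(W)$ has trivial amenable radical and contains $\Lambda$ as a subnormal subgroup. It is not C\*-simple by [BKKO17, Theorem 1.4].

This group has no faithful extreme boundary. Indeed, such a boundary could not be topologically free by [KK17], and Lemma 2.2 would then prevent two non-trivial subnormal subgroups from intersecting trivially.
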